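\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ys}{\mathcal{Y}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Bog}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Homogenization Limit for Non-Local
Navier--Stokes--Korteweg Equations in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

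\begin{document}

\maketitle

\begin{abstract}\noindent
We revisit the quasi--static nonlocal Navier--Stokes--Korteweg equations in a
periodically perforated domain. By a theorem of Rohde and von Wolff their
homogenization limit is a nonlocal Cahn--Hilliard equation, coupled to a Darcy law.
We give a short, self--contained proof. The densities converge strongly by a single
monotonicity inequality on the pore space. The Darcy law is first derived up to a
square integrable defect, and this gives the regularity of the limit as a by-product.
The pressure is not extended, decomposed or mollified, and the convexity
assumptions on it are not needed.
\end{abstract}

\noindent\textit{Key words:} Compressible two--phase flow, homogenization,
Darcy's law, nonlocal Cahn--Hilliard equation\\[1ex]
\textit{AMS subject classifications:} 76M50, 35B27, 76T10

\section{Introduction}

Homogenization explains how the laws of filtration arise from viscous flow on the
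pore scale. For the Stokes equations Tartar derived Darcy's law in \cite{tartar}.
Other obstacle sizes were treated by Allaire \cite{allaire} and time--dependent
incompressible flow by Mikeli\'c \cite{mikelic}. For a compressible fluid one has to
prove in addition that the densities converge strongly. With obstacles as large as
their distance this was first done by Masmoudi \cite{m}, and for heat conducting
fluids by Feireisl, Novotn\'y \& Takahashi \cite{fnt}. More recently H\"ofer,
Ne\v{c}asov\'a \& Oschmann \cite{hno} obtained rates by relative energies when the
limit is sufficiently regular. Gahn, Bhandari, Ne\v{c}asov\'a \& Neuss-Radu
\cite{gahn} use two--scale convergence and an oscillation defect measure. Both of
these papers rest on a decomposition of the pressure into a regular and a small part.
They include inertia, which we do not consider.

For liquid--vapour flow Rohde \& von Wolff \cite{rw} studied the quasi--static
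nonlocal Navier--Stokes--Korteweg (NSK) system and found a nonlocal Cahn--Hilliard
equation in the limit (see \cite{ow} for a related model with tiny obstacles). Their
Theorem 4.5 is the subject of this paper. The proof in \cite{rw} extends the pressure
by means of a restriction operator and bounds it in $L^2(H^1)+\eps L^2(L^2)$ by
duality and Stokes regularity. It then compares three weak limits, using compensated
compactness and two convexity assumptions. Finally it mollifies the pressure in order
to use test functions which contain the limit density.

We replace these steps by two observations. First, the momentum equation bounds the
pressure as a functional on the pore space, in terms of a quantity that tends to zero
along weakly null sequences. Applied to the difference between the density and its
weak limit, this gives strong convergence directly, by monotonicity. Second, one can
test with the cell solutions without any density factor, if the term containing the
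cell pressure is kept as an unknown defect in $L^2$. The resulting identity shows
that the limit pressure lies in $L^2(H^1)$, so no such regularity is needed
beforehand. The continuity equation then removes the defect where the density is
positive. The argument covers a larger class of pressure laws than \cite{rw}. It
also corrects a detail in the identification of the initial density, see
Remark \ref{rem_initial}.

The building blocks are known. The energy estimate and the facts collected in the
appendix are standard and are used in \cite{m,rw}. Correcting a vector field cell by
cell is Tartar's idea \cite{tartar}; for the version with cut--offs and local
Bogovski\u{\i} operators see Diening, Feireisl \& Lu \cite{dfl}. An inverse of the
divergence takes the place of a pressure extension also in \cite{gahn,hno}. Testing
with an inverse divergence of the density and using monotonicity goes back to the
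existence theory of Lions \cite{lions}. Oscillating test functions are due to Tartar,
and the cell pressure is inserted into the continuity equation as in \cite{rw}. Our
contribution is the shorter route described above.

Section \ref{sec_model} recalls the model and Section \ref{sec_domain} the geometry,
together with the classical results that we quote. The homogenization theorem is
stated in Section \ref{sec_result} and proved in Section \ref{sec_proof}. Three
elementary lemmas are proved in the appendix.

\section{The Nonlocal Two--Phase Model}\label{sec_model}

Let $X\subset\RR^N$, $N\in\{2,3\}$, be a bounded domain and $T>0$. The quasi--static
NSK system of \cite{rw}, which is based on \cite{rohde}, reads
\begin{align}\label{model}
\begin{split}
\omega\,\partial_t\rho+\dv(\rho u)&=0,\\
-\mu\Delta u-\xi\nabla\dv u+\nabla p(\rho)&=\gamma\rho\nabla(\phi\ast_X\rho-\rho)
\end{split}
\qquad\text{in }(0,T)\times X,
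\end{align}
with $u=0$ on $\partial X$ and a prescribed initial density. The unknowns are the
density $\rho\ge0$ and the velocity $u$. The constants satisfy $\omega,\mu>0$ and
$\xi,\gamma\ge0$. The interaction kernel $\phi\in C^\infty_C(\RR^N)$ has integral one.
(Its sign and symmetry play no role below.) With a wall density $\rho_s>0$ one sets
\begin{align}\label{conv}
\begin{split}
(\phi\ast_X\rho)(t,x)
&:=\int_X\phi(x-y)\rho(t,y)\diff y+\int_{\RR^N\setminus X}\phi(x-y)\rho_s\diff y\\
&\phantom{:}=\rho_s+\int_X\phi(x-y)\big(\rho(t,y)-\rho_s\big)\diff y .
\end{split}
\end{align}
The pressure $p$ need not be monotone. The energy function $W:[0,\infty)\to\RR$ is
related to it by $rW''(r)=p'(r)$ for $r>0$. Our assumptions concern the
\emph{generalized pressure}
\[
P(r):=p(r)+\frac\gamma2r^2 .
\]

\begin{definition}\label{def_pressure}
We call $P$ \textbf{admissible} if there are $\alpha,C_0>0$ and $\beta\ge2$ such that
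\begin{enumerate}
\item $P\in C^1([0,\infty))$, $P(0)=0$ and $P'\ge\alpha$,
\item $C_0^{-1}r^\beta\le P(r)\le C_0r^\beta$ for $r\ge1$.
\end{enumerate}
\end{definition}

\begin{remark}
Every function that is admissible in the sense of \cite[Definition 2.1]{rw} has these
properties, since there $P(r)/r^\beta$ has a positive limit as $r\to\infty$. We have
dropped the conditions $P\in C^2$, $P''\ge\alpha$ and the convexity of
$r\mapsto rP^{-1}(r)$.
\end{remark}

We will work with the potential
\[
H(r):=r\int_1^r\frac{P(s)}{s^2}\diff s,\qquad H(0):=0 .
\]
It is bounded on $[0,1]$, where $P(s)\le Cs$, and
$H(r)\ge (r^\beta-r)/(C_0(\beta-1))$ for $r\ge1$. Moreover $H''=P'/r=W''+\gamma$, so
$H-W-\frac\gamma2r^2$ is affine on $(0,\infty)$. Hence there are $c,C>0$ with
\begin{align}\label{H_bounds}
c\,r^\beta-C\le H(r)\le |W(r)|+C(1+r^2)\qquad\text{for all }r\ge0 .
\end{align}

\section{The Porous Domain and the Cell Problem}\label{sec_domain}

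\subsection{Notations and Classical Tools}

We write $Dv$ for the Jacobian, $L^r_T(E):=L^r(0,T;E)$ and $C_T(E):=C([0,T];E)$. The
space $L^2_0(X)$ consists of the functions in $L^2(X)$ with integral zero. A norm
$\norm{\cdot}$ without index is the $L^2$-norm over the spatial domain of the
function. Constants $c,C>0$ do not depend on time or on the parameter $\eps\in(0,1]$.

Apart from textbook analysis and the solvability of the cell problem \eqref{cell}, we
use two facts about a \emph{fixed} bounded, connected Lipschitz domain $X$.
\begin{itemize}
\item \emph{Bogovski\u{\i}'s theorem} \cite[Section III.3]{galdi}. There is a bounded
linear operator $\Bog_X:L^2_0(X)\to H^1_0(X)^N$ with $\dv\Bog_Xg=g$. By rescaling,
$\norm{D\Bog_Xg}\le C\norm g$ holds with the same constant for all translates and
dilates of $X$.
\item \emph{Hardy's inequality} \cite[Section 1.4.4]{grisvard}. If $v\in H^1_0(X)$,
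then $v/\dist(\cdot,\partial X)\in L^2(X)$.
\end{itemize}

\subsection{The Porous Domain}

Let $\Omega\subset\RR^N$ be a smooth bounded domain and $\Ys:=(0,1)^N$. The grain
$\Ys_s\subset\Ys$ is a compact set of positive measure with smooth boundary. The fluid
part $\Ys_f:=\Ys\setminus\Ys_s$ is connected. (This is implicit in \cite{rw}, where
the cell pressure is unique up to a constant.) The porosity is
$\theta:=|\Ys_f|\in(0,1)$. We put
\[
K_\eps:=\{k\in\ZZ^N\mid\eps(\Ys+k)\subset\Omega\},\qquad
\Omega_\eps:=\Omega\setminus\bigcup_{k\in K_\eps}\eps(\Ys_s+k),
\]
as well as $Q:=(0,T)\times\Omega$ and $Q_\eps:=(0,T)\times\Omega_\eps$. Note that
$|\Omega_\eps|\ge\theta|\Omega|$. For a bounded $\Ys$-periodic function $h$ the
functions $h(\cdot/\eps)$ converge weakly-$\ast$ to $\int_\Ys h\diff y$. Since the
cells that meet $\partial\Omega$ have total volume $O(\eps)$, this gives
\begin{align}\label{porosity}
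\ind_{\Omega_\eps}\overset{\ast}{\weakto}\theta\quad\text{in }L^\infty(\Omega).
\end{align}

\subsection{Extensions and Permeability}

\begin{definition}[Extension operators]
Fix a set $\Zs\subset\Ys_f$ of positive measure and let $g\in L^1(\Omega_\eps)$. The
\textbf{zero extension} $\tilde g$ and the \textbf{mean value extension} $\hat g$
agree with $g$ on $\Omega_\eps$. On the grain $\eps(\Ys_s+k)$, $k\in K_\eps$, we let
$\tilde g$ be zero and $\hat g$ be the average of $g$ over $\eps(\Zs+k)$.
\end{definition}

In \cite{rw} the set $\Zs$ is a collar around the grain. Any choice is allowed here.

For $1\le i\le N$ let $(v_i,q_i)$ be the $\Ys$-periodic solution of the cell problem
\begin{align}\label{cell}
-\Delta v_i+\nabla q_i=e_i,\quad\dv v_i=0\quad\text{in }\Ys_f,\qquad
v_i=0\quad\text{on }\partial\Ys_s .
\end{align}
It exists and is smooth up to the boundary, see \cite{tartar} and
\cite[Chapter IV]{galdi}. We extend $v_i$ by zero into the grains, which gives a
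periodic, divergence free Lipschitz field on $\RR^N$. We extend $q_i$ to a smooth
periodic function on $\RR^N$. The \emph{permeability matrix} $\bar A$ is defined by
$\bar Ae_i:=\int_\Ys v_i\diff y$.

The matrix $\bar A$ is symmetric and positive definite. Indeed, testing \eqref{cell}
with $v_j$ gives $\bar A_{ij}=\int_{\Ys_f}Dv_i:Dv_j\diff y$. If
$\lambda\cdot\bar A\lambda=0$, then $\sum_i\lambda_iv_i=0$, and so
$\nabla\sum_i\lambda_iq_i=\lambda$ outside the grains. Integrating along the edges of
$\Ys$ and using periodicity we get $\lambda=0$.

\section{The Main Result}\label{sec_result}

We consider \eqref{model} with $X=\Omega_\eps$ and $\omega=\eps^2$, and abbreviate
$\ast_\eps:=\ast_{\Omega_\eps}$ and $\ast_0:=\ast_\Omega$. Along a sequence $\eps\to0$
let initial densities $\rho_{0,\eps}\ge0$ be given with
\begin{align}\label{data_bound}
\norm{W(\rho_{0,\eps})}_{L^1(\Omega_\eps)}+\norm{\rho_{0,\eps}}_{L^2(\Omega_\eps)}\le C .
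\end{align}
After passing to a subsequence there is $\rho_0\in L^2(\Omega)$ such that
\begin{align}\label{data_limit}
\tilde\rho_{0,\eps}\weakto\theta\rho_0\quad\text{in }L^2(\Omega).
\end{align}
The two notions of solution below are those of \cite{rw}.

\begin{definition}[Weak solution on the pore scale]\label{def_micro}
A \textbf{weak solution} is a pair $\rho_\eps\in C_T(L^2(\Omega_\eps))$,
$u_\eps\in L^2_T(H^1_0(\Omega_\eps))^N$ with $\rho_\eps\ge0$ and
$P(\rho_\eps)\in L^2(Q_\eps)$ such that
\begin{align}
\begin{split}\label{weak_conti}
&\int_{Q_\eps}\eps^2f(\rho_\eps)\partial_t\psi+f(\rho_\eps)u_\eps\cdot\nabla\psi
-\big[\rho_\eps f'(\rho_\eps)-f(\rho_\eps)\big]\psi\dv u_\eps\diff x\diff t\\
&\qquad=-\int_{\Omega_\eps}\eps^2f(\rho_{0,\eps})\psi(0,\cdot)\diff x,
\end{split}\\
\begin{split}\label{weak_mom}
&\int_{Q_\eps}\mu Du_\eps:Dv+\xi\dv u_\eps\dv v\diff x\diff t\\
&\qquad=\int_{Q_\eps}P(\rho_\eps)\dv v
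+\gamma\rho_\eps\nabla(\phi\ast_\eps\rho_\eps)\cdot v\diff x\diff t
\end{split}
\end{align}
for all $f\in C^\infty_C([0,\infty))$,
$\psi\in C^\infty_C((-\infty,T)\times\Omega_\eps)$ and
$v\in L^2_T(H^1_0(\Omega_\eps))^N$.
\end{definition}

In terms of the Darcy velocity
\begin{align}\label{def_U}
U[\rho]:=\frac1\mu\bar A\Big(\gamma\theta\rho\nabla(\phi\ast_0\rho-\rho)
-\nabla\Big(p(\rho)+\frac{\gamma(1-\theta)}2\rho^2\Big)\Big)
\end{align}
and the normal $n$ of $\partial\Omega$, the nonlocal Cahn--Hilliard problem is
\begin{align}\label{CH}
\theta\partial_t\rho+\dv(\rho\,U[\rho])=0\ \text{ in }Q,\qquad
\rho\,U[\rho]\cdot n=0\ \text{ on }(0,T)\times\partial\Omega,\qquad
\rho(0,\cdot)=\rho_0 .
\end{align}

\begin{definition}[Weak solution to \eqref{CH}]
A nonnegative $\rho\in L^2_T(H^1(\Omega))$ with $U[\rho]\in L^2(Q)^N$ is a
\textbf{weak solution} to \eqref{CH} if for all
$\psi\in C^\infty_C((-\infty,T)\times\RR^N)$
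\begin{align}\label{weak_CH}
\int_Q\theta\rho\,\partial_t\psi+\rho\,U[\rho]\cdot\nabla\psi\diff x\diff t
=-\int_\Omega\theta\rho_0\psi(0,\cdot)\diff x .
\end{align}
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 4.5]{rw}}]\label{theorem}
Let $P$ be admissible and let $(\rho_\eps,u_\eps)$ be weak solutions in the sense of
Definition \ref{def_micro} with initial densities as in \eqref{data_bound},
\eqref{data_limit}. Then there are $u\in L^2(Q)^N$ and $\rho\in L^2_T(H^1(\Omega))$
such that, along a subsequence,
\[
\frac{\tilde u_\eps}{\eps^2}\weakto u\quad\text{in }L^2(Q)^N,\qquad
\hat\rho_\eps\to\rho\quad\text{in }L^2(Q).
\]
The function $\rho$ is a weak solution to \eqref{CH}, and $u=U[\rho]$ holds almost
everywhere on $\{\rho>0\}$.
\end{theorem}

\begin{remark}[The initial density]\label{rem_initial}
In \cite{rw} the function $\rho_0$ is introduced as the weak limit of
$\hat\rho_{0,\eps}$. This is used only through \eqref{data_limit}, which is stated to
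be equivalent in \cite[Lemma 3.3]{rw}. For $\Zs=\Ys_f$ the equivalence is true. In that
case $\tilde\rho_{0,\eps}-\theta\hat\rho_{0,\eps}$ is bounded in $L^2(\Omega)$ and has
integral zero over each cell $\eps(\Ys+k)$, $k\in K_\eps$, so it tends weakly to zero.
For arbitrary $\Zs$, strong convergence $\hat\rho_{0,\eps}\to\rho_0$ in $L^1(\Omega)$
implies \eqref{data_limit} by \eqref{porosity}.

If $\kappa:=|\Ys_f\setminus\Zs|>0$, however, weak convergence does not suffice. Let
$\rho_{0,\eps}$ be the indicator function of $\bigcup_k\eps((\Ys_f\setminus\Zs)+k)$.
Its two extensions coincide and converge weakly to $\kappa$. By Theorem \ref{theorem}
the limit then starts from $\kappa/\theta$ and not from $\kappa$, as conservation of
mass also requires. So $\rho_0$ has to be defined by \eqref{data_limit}. This excludes
none of the data considered in \cite{rw}.
\end{remark}

\section{Proof of Theorem \ref{theorem}}\label{sec_proof}

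We set $w_\eps:=\tilde u_\eps/\eps^2$ and, using \eqref{conv},
\begin{align}\label{def_G}
G_\eps(t,x):=\gamma\nabla(\phi\ast_\eps\rho_\eps)(t,x)
=\gamma\int_\Omega\nabla\phi(x-y)
\big(\tilde\rho_\eps(t,y)-\rho_s\ind_{\Omega_\eps}(y)\big)\diff y .
\end{align}
As $H^1_0(\Omega_\eps)$ is separable, \eqref{weak_mom} shows that for almost every $t$
and all $v\in H^1_0(\Omega_\eps)^N$
\begin{align}\label{mom}
\eps^2\int_{\Omega_\eps}\mu Dw_\eps:Dv+\xi\dv w_\eps\dv v\diff x
=\int_{\Omega_\eps}P(\rho_\eps)\dv v+\rho_\eps G_\eps\cdot v\diff x .
\end{align}
Lemma \ref{lem_renorm} with $f(r)=r$ gives for all
$\psi\in C^\infty_C((-\infty,T)\times\RR^N)$
\begin{align}\label{conti}
\int_Q\tilde\rho_\eps\partial_t\psi+\hat\rho_\eps w_\eps\cdot\nabla\psi\diff x\diff t
=-\int_\Omega\tilde\rho_{0,\eps}\psi(0,\cdot)\diff x .
\end{align}
Here we may write $\hat\rho_\eps$ in the flux because $w_\eps$ vanishes on the grains.

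\subsection{A Priori Estimates}

\begin{lemma}[Energy estimate]\label{lem_energy}
We have $|G_\eps|\le C$ and
\[
\sup_{t\in[0,T]}\norm{\rho_\eps(t)}_{L^\beta(\Omega_\eps)}
+\norm{w_\eps}_{L^2(Q)}+\eps\norm{Dw_\eps}_{L^2(Q)}\le C .
\]
\end{lemma}

\begin{proof}
Identity \eqref{renorm} with $f(r)=r$ and $\psi=1$ on $\Omega$ shows that mass is
conserved. Thus $|G_\eps|\le C$ by \eqref{def_G} and \eqref{data_bound}.

Choose $P_n\in C^\infty_C((0,\infty))$ with $0\le P_n\le P$ and $P_n\to P$ pointwise,
and let $H_n(r):=r\int_1^rP_n(s)s^{-2}\diff s$. This function is a constant multiple of
$r$ near zero and near infinity, and $rH_n'-H_n=P_n$. Hence \eqref{renorm} gives for
every $\tau\in[0,T]$
\[
\int_{\Omega_\eps}H_n(\rho_\eps(\tau))\diff x
+\int_0^\tau\!\!\int_{\Omega_\eps}P_n(\rho_\eps)\dv w_\eps\diff x\diff t
=\int_{\Omega_\eps}H_n(\rho_{0,\eps})\diff x .
\]
The functions $H_n$ lie between $0$ and $H$ and converge pointwise to $H$. By
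\eqref{H_bounds} and \eqref{data_bound} we have $H_n\ge-C$, and the right hand side is
at most $C$. Fatou's lemma for the first term and dominated convergence for the second
yield
\[
\int_{\Omega_\eps}H(\rho_\eps(\tau))\diff x
+\int_0^\tau\!\!\int_{\Omega_\eps}P(\rho_\eps)\dv w_\eps\diff x\diff t\le C .
\]
Now take $v=w_\eps(t)$ in \eqref{mom}. With $\norm{w_\eps}\le C\eps\norm{Dw_\eps}$
(Lemma \ref{lem_poincare}) and Young's inequality we get
\[
\int_{\Omega_\eps}H(\rho_\eps(\tau))\diff x
+\frac\mu2\int_0^\tau\eps^2\norm{Dw_\eps}^2\diff t
\le C+C\int_0^\tau\norm{\rho_\eps}^2\diff t .
\]
Since $\beta\ge2$, the first term is at least $c\norm{\rho_\eps(\tau)}^2-C$. By
Gronwall's lemma the right hand side is bounded. The claim follows from
\eqref{H_bounds} and Lemma \ref{lem_poincare}.
\end{proof}

For $g\in L^2(\Omega_\eps)$ let $\langle g\rangle$ be its average over $\Omega_\eps$,
and put
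\[
g^\circ:=\tilde g-\langle g\rangle\ind_{\Omega_\eps}\in L^2_0(\Omega),\qquad
[g]_\eps:=\norm{\Bog_\Omega g^\circ}+|\langle g\rangle|+\eps\norm g .
\]
The operator $\Bog_\Omega$ does not depend on $\eps$, and by Rellich's theorem it is
compact as a map into $L^2(\Omega)^N$. Together with $|\Omega_\eps|\ge\theta|\Omega|$
this implies
\begin{align}\label{bracket}
[g]_\eps\le C\norm g,\qquad\text{and}\qquad
[g_\eps]_\eps\to0\ \text{ whenever }\ \tilde g_\eps\weakto0\text{ in }L^2(\Omega).
\end{align}

\begin{lemma}[Pressure estimate]\label{lem_pressure}
There are functions $a_\eps$, bounded in $L^2(0,T)$, such that for almost every $t$ and
all $g\in L^2(\Omega_\eps)$
\begin{align}\label{key}
\Big|\int_{\Omega_\eps}P(\rho_\eps(t))\,g\diff x\Big|\le a_\eps(t)\,[g]_\eps .
\end{align}
In particular $\norm{\rho_\eps}_{L^{2\beta}(Q_\eps)}\le C$.
\end{lemma}

\begin{proof}
Let $\varphi:=\Bog_\Omega g^\circ$. Fix $\chi\in C^\infty_C(\Ys)$ with $\chi=1$ near
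$\Ys_s$ and put $\chi_k(x):=\chi(x/\eps-k)$ for $k\in K_\eps$. The function
\[
h_k:=\dv(\chi_k\varphi)=\chi_kg^\circ+\nabla\chi_k\cdot\varphi
\]
has integral zero over the cell $\eps(\Ys+k)$. It vanishes on the grain, because
$g^\circ$ and $\nabla\chi_k$ do. So Bogovski\u{\i}'s theorem provides
$b_k\in H^1_0(\eps(\Ys_f+k))^N$ with $\dv b_k=h_k$ and $\norm{Db_k}\le C\norm{h_k}$.
We extend $b_k$ by zero and set
\[
v:=\Big(1-\sum_{k\in K_\eps}\chi_k\Big)\varphi+\sum_{k\in K_\eps}b_k
\in H^1_0(\Omega_\eps)^N .
\]
Then $\dv v=g^\circ$. Since the cells are disjoint and $|\nabla\chi_k|\le C/\eps$,
\[
\eps\norm{Dv}\le C\big(\norm\varphi+\eps\norm{D\varphi}\big)\le C[g]_\eps .
\]
We insert $v$ into \eqref{mom} and use Lemmas \ref{lem_energy} and \ref{lem_poincare}:
\[
\Big|\int_{\Omega_\eps}P(\rho_\eps)\big(g-\langle g\rangle\big)\diff x\Big|
\le C\eps^2\norm{Dw_\eps}\norm{Dv}+C\norm v
\le C\big(1+\eps\norm{Dw_\eps}\big)[g]_\eps .
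\]
Lemma \ref{lem_energy} and the growth of $P$ also give
$\int_{\Omega_\eps}P(\rho_\eps)\diff x\le C$. This proves \eqref{key} with
$a_\eps:=C(1+\eps\norm{Dw_\eps})$. The choice $g=P(\rho_\eps(t))$ and \eqref{bracket}
yield $\norm{P(\rho_\eps(t))}\le Ca_\eps(t)$, and the last claim follows from the
growth of $P$.
\end{proof}

\subsection{Strong Convergence}

By \eqref{renorm} with $f(r)=r$ and Lemma \ref{lem_energy} we have for
$\psi\in C^\infty_C(\Omega)$ and $s,t\in[0,T]$
\[
\Big|\int_\Omega\big(\tilde\rho_\eps(t)-\tilde\rho_\eps(s)\big)\psi\diff x\Big|
\le C\norm{\nabla\psi}_{L^\infty}|t-s|^{1/2},\qquad\norm{\tilde\rho_\eps(t)}\le C .
\]
We apply the Arzel\`a--Ascoli theorem for countably many $\psi$ that are dense in
$L^2(\Omega)$. Along a diagonal subsequence we obtain a nonnegative
$\rho\in L^\infty_T(L^2(\Omega))$ with
\begin{align}\label{weak_rho}
\tilde\rho_\eps(t)\weakto\theta\rho(t)\quad\text{in }L^2(\Omega)
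\quad\text{for every }t\in[0,T].
\end{align}
By dominated convergence also $\tilde\rho_\eps\weakto\theta\rho$ in $L^2(Q)$.
Lemma \ref{lem_pressure} then shows $\rho\in L^{2\beta}(Q)$, that is
$P(\rho)\in L^2(Q)$. Moreover \eqref{def_G}, \eqref{weak_rho} and \eqref{porosity} give
\begin{align}\label{conv_G}
G_\eps\to G:=\gamma\theta\nabla(\phi\ast_0\rho)\quad\text{pointwise and boundedly in }Q .
\end{align}

\begin{lemma}\label{lem_strong}
We have $\hat\rho_\eps\to\rho$ in $L^2(Q)$ and $P(\hat\rho_\eps)\to P(\rho)$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
Let $g_\eps:=\rho_\eps-\rho$ on $Q_\eps$. Then $\norm{g_\eps(t)}\le C$, and
$\tilde g_\eps(t)\weakto0$ in $L^2(\Omega)$ for every $t$ by \eqref{weak_rho} and
\eqref{porosity}. From \eqref{bracket} and dominated convergence we get
$[g_\eps]_\eps\to0$ in $L^2(0,T)$ and $\tilde g_\eps\weakto0$ in $L^2(Q)$. Now
$P'\ge\alpha$ and \eqref{key} give
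\begin{align*}
\alpha\int_{Q_\eps}g_\eps^2\diff x\diff t
&\le\int_{Q_\eps}\big(P(\rho_\eps)-P(\rho)\big)g_\eps\diff x\diff t\\
&\le\int_0^Ta_\eps[g_\eps]_\eps\diff t-\int_QP(\rho)\,\tilde g_\eps\diff x\diff t\to0 .
\end{align*}
By Lemma \ref{lem_extension} the sequence $\hat\rho_\eps$ converges to $\rho$ in
$L^2(Q)$ and is bounded in $L^{2\beta}(Q)$. So $P(\hat\rho_\eps)$ converges to
$P(\rho)$ in measure and is bounded in $L^2(Q)$. Vitali's theorem gives the second
claim.
\end{proof}

\subsection{The Limit System}

Define $z_\eps:Q\to\RR^N$ by
\[
z_{\eps,i}(t,x):=w_\eps(t,x)\cdot(\nabla q_i)(x/\eps),\qquad 1\le i\le N .
\]
Since $|z_\eps|\le C|w_\eps|$, we have $w_\eps\weakto u$ and $z_\eps\weakto z$ in
$L^2(Q)^N$ along a further subsequence. The limit $z$ is the defect mentioned in the
introduction.

\begin{lemma}[Darcy's law with a defect]\label{lem_darcy}
In the sense of distributions on $Q$
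\begin{align}\label{darcy}
\mu(u-z)=\bar A\big(\rho G-\nabla P(\rho)\big).
\end{align}
Furthermore $\rho z=0$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $i$ and $\psi\in C^\infty_C(Q)$. Constants may now depend on $\psi$. The field
$v^\eps:=v_i(\cdot/\eps)$ is divergence free, vanishes on the grains and satisfies
$|v^\eps|+\eps|Dv^\eps|\le C$. We take $v=\psi v^\eps$ in \eqref{mom} and integrate in
time. As $\dv v=v^\eps\cdot\nabla\psi$ is bounded, the term with $\xi$ is $O(\eps)$ by
Lemma \ref{lem_energy}. Hence
\begin{align}\label{test1}
\mu\eps^2\int_QDw_\eps:D(\psi v^\eps)\diff x\diff t
=\int_Q\big(P(\hat\rho_\eps)\nabla\psi+\hat\rho_\eps G_\eps\psi\big)\cdot v^\eps
\diff x\diff t+O(\eps).
\end{align}
For small $\eps$ all cells near the spatial support of $\psi$ lie in $\Omega$. In this
part of $\Omega_\eps$ the cell problem reads
$-\eps^2\Delta v^\eps+(\nabla q_i)(\cdot/\eps)=e_i$. Testing it with $\mu\psi w_\eps$
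we find
\begin{align}\label{test2}
\mu\eps^2\int_QDv^\eps:D(\psi w_\eps)\diff x\diff t
=\mu\int_Q(w_{\eps,i}-z_{\eps,i})\psi\diff x\diff t .
\end{align}
Both left hand sides contain the term $\psi\,Dw_\eps:Dv^\eps$. By
Lemma \ref{lem_energy} they differ by at most
\[
C\eps^2\int_Q|Dw_\eps||v^\eps|+|Dv^\eps||w_\eps|\diff x\diff t\le C\eps .
\]
The bracket in \eqref{test1} converges strongly in $L^1(Q)^N$ by
Lemma \ref{lem_strong} and \eqref{conv_G}, while
$v^\eps\overset{\ast}{\weakto}\bar Ae_i$ in $L^\infty(Q)^N$. In the limit
\[
\mu\int_Q(u_i-z_i)\psi\diff x\diff t
=\int_Q\big(P(\rho)\nabla\psi+\rho G\psi\big)\cdot\bar Ae_i\diff x\diff t .
\]
This is \eqref{darcy}, because $\bar A$ is symmetric.

Next we use the test function $\eps q_i(x/\eps)\psi(t,x)$ in \eqref{conti} and obtain
\[
\int_Q\hat\rho_\eps z_{\eps,i}\psi\diff x\diff t
=-\eps\int_Qq_i(x/\eps)
\big(\tilde\rho_\eps\partial_t\psi+\hat\rho_\eps w_\eps\cdot\nabla\psi\big)
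\diff x\diff t=O(\eps).
\]
By Lemma \ref{lem_strong} the left hand side tends to
$\int_Q\rho z_i\psi\diff x\diff t$. Thus $\rho z=0$.
\end{proof}

We can now conclude. Since $\bar A$ is invertible and $u$, $z$, $\rho G$ belong to
$L^2(Q)^N$, identity \eqref{darcy} shows $P(\rho)\in L^2_T(H^1(\Omega))$. The inverse
of $P$ is a $C^1$-function with derivative at most $1/\alpha$, so
$\rho\in L^2_T(H^1(\Omega))$. In particular $\nabla\rho^2=2\rho\nabla\rho$, and
\eqref{def_U} becomes
\[
U[\rho]=\frac1\mu\bar A\big(\rho G-\nabla P(\rho)\big)=u-z\in L^2(Q)^N .
\]
From $\rho z=0$ we get $\rho u=\rho\,U[\rho]$ in $Q$, and so $u=U[\rho]$ on
$\{\rho>0\}$. Finally we let $\eps\to0$ in \eqref{conti}, using
$\tilde\rho_\eps\weakto\theta\rho$, $\hat\rho_\eps\to\rho$ and $w_\eps\weakto u$ in
$L^2(Q)$ together with \eqref{data_limit}. The result is \eqref{weak_CH}, and the proof
of Theorem \ref{theorem} is complete. \qed

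\appendix
\section{Appendix}

We prove the three standard facts used in Section \ref{sec_proof}. The first one
enlarges the class of functions $f$ and $\psi$ in the continuity equation. Here $\eps$
is fixed and $w_\eps=\tilde u_\eps/\eps^2$.

\begin{lemma}\label{lem_renorm}
Let $f\in C^\infty([0,\infty))$ be a constant multiple of $r$ for large $r$. Then every
weak solution satisfies \eqref{weak_conti} for all
$\psi\in C^\infty_C((-\infty,T)\times\RR^N)$. For all $\psi\in C^\infty_C(\RR^N)$ and
$\tau\in[0,T]$ we have
\begin{align}\label{renorm}
\begin{split}
&\int_{\Omega_\eps}\big(f(\rho_\eps(\tau))-f(\rho_{0,\eps})\big)\psi\diff x\\
&\qquad=\int_0^\tau\!\!\int_{\Omega_\eps}f(\rho_\eps)w_\eps\cdot\nabla\psi
-\big[\rho_\eps f'(\rho_\eps)-f(\rho_\eps)\big]\psi\dv w_\eps\diff x\diff t .
\end{split}
\end{align}
\end{lemma}

\begin{proof}
Let $d:=\dist(\cdot,\partial\Omega_\eps)$. Choose $\zeta_n\in C^\infty_C(\Omega_\eps)$
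with $0\le\zeta_n\le1$, $|\nabla\zeta_n|\le Cn$ and $\zeta_n=1$ on $\{d\ge1/n\}$. By
Hardy's inequality
\[
|u_\eps||\nabla\zeta_n|\le C\,\frac{|u_\eps|}d\,\ind_{\{d\le1/n\}}\to0
\quad\text{in }L^2(Q_\eps).
\]
For compactly supported $f$ we may therefore test \eqref{weak_conti} with $\zeta_n\psi$
and let $n\to\infty$. Next take $f_n(r):=r\eta(r/n)$, where
$\eta\in C^\infty_C([0,\infty))$ equals one near zero. Then $f_n(r)\to r$ and
$rf_n'(r)-f_n(r)\to0$, and both are bounded by $Cr$. Dominated convergence gives
\eqref{weak_conti} for $f(r)=r$, and the general case follows by linearity.

Test functions of product form now give \eqref{renorm} for almost every $\tau$. Both
sides are continuous in $\tau$, since $f$ is Lipschitz and
$\rho_\eps\in C_T(L^2(\Omega_\eps))$.
\end{proof}

\begin{lemma}[Poincar\'e inequality]\label{lem_poincare}
Every $v\in H^1_0(\Omega_\eps)^N$ satisfies $\norm v\le C\eps\norm{Dv}$.
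\end{lemma}

\begin{proof}
Extend $v$ by zero to $\RR^N$. In each cube $\eps((-1,2)^N+k)$, $k\in\ZZ^N$, it
vanishes on a set of measure at least $c\eps^N$. For $k\in K_\eps$ we can take the
grain. For $k\notin K_\eps$ the cube contains a ball of radius $\eps$ whose centre is
not in $\Omega$, and a fixed fraction of this ball lies outside $\Omega$ because
$\partial\Omega$ is smooth. So the asserted inequality holds on each cube by the usual
Poincar\'e inequality. We square and sum, noting that every point lies in at most $3^N$
cubes.
\end{proof}

\begin{lemma}\label{lem_extension}
For $1\le r<\infty$ we have $\norm{\hat g}_{L^r(Q)}\le C\norm g_{L^r(Q_\eps)}$. If
$g\in L^2(Q)$ and $\norm{g_\eps-g}_{L^2(Q_\eps)}\to0$, then $\hat g_\eps\to g$ in
$L^2(Q)$.
\end{lemma}

\begin{proof}
The bound is Jensen's inequality on each cell. It reduces the second claim to the case
$g_\eps=g|_{Q_\eps}$ and then, by density, to $g\in C(\overline Q)$. For such $g$ the
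convergence is uniform.
\end{proof}

\end{document}
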